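\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Fq}{\FF_q}
\newcommand{\Fqm}{\FF_{q^m}}
\newcommand{\Fqbar}{\overline{\FF}_q}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\et}{\textnormal{\'et}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\setlist[enumerate]{leftmargin=30pt, itemsep=2pt}

\title{Slope vectors and exceptional Tate classes on simple abelian varieties over finite fields}
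\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the criterion of Arango-Pi\~neros--Frengley--Vemulapalli for exceptional Tate classes on a simple abelian variety over a finite field, and of the cases of the Tate conjecture which they deduce from it.

The proof of the criterion uses neither a lift to characteristic zero nor Tate's theorem on divisors: the required divisors are pullbacks of one ample divisor. The applications follow from three elementary lemmas on a configuration of vectors in Euclidean space. In the hardest case, one identity between inner products replaces both a case analysis and the representation theory used previously. The original statements need small corrections, and we show by examples that these are unavoidable.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
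Let $A$ be an abelian variety of dimension $g>0$ over a finite field $\Fq$ of characteristic $p$, and fix a prime $\ell\neq p$. A \emph{Tate class} of codimension $r$ on $A$ is an element of $H^{2r}_{\et}(A_{\Fqbar},\QQ_\ell(r))$ fixed by $\Gal(\Fqbar/\Fq)$. Cycles defined over $\Fq$ give Tate classes, and Tate predicted that there are essentially no others.

\begin{conjecture}[The Tate conjecture for $A$]
\label{conj:tate}
Every Tate class on $A$ is a $\QQ_\ell$-linear combination of classes of cycles defined over $\Fq$.
\end{conjecture}

\subsection{Exceptional classes and Galois groups}
A Tate class is \emph{exceptional} if it is not a linear combination of intersections of divisors defined over the ground field. If there are no such classes, then Conjecture~\ref{conj:tate} holds for $A$.

Suppose that $A$ is geometrically simple and that $\End^0(A)=\End(A)\otimes\QQ$ is commutative. The main theorem of Arango-Pi\~neros, Frengley, and Vemulapalli \cite[Theorem~4.4]{AFV} detects exceptional classes from the Galois action on the Frobenius eigenvalues and their slopes. We reprove it as Theorem~\ref{thm:criterion}, in a form which also determines the codimensions and the fields in which the classes occur.

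We also reprove their principal application \cite[Theorem~1.2]{AFV}. Write $\pi_A$ for the Frobenius endomorphism, and $G^+$ for the Galois group acting on the $g$ complex conjugate pairs of its eigenvalues.

\begin{theorem}
\label{thm:main}
Let $A/\Fq$ be geometrically simple of dimension $g$, with $\End^0(A)$ commutative. Assume one of the following.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item \textnormal{(Tankeev \cite{Tankeev}).} The integer $g$ is prime.
\item \textnormal{(Zarhin \cite{Zarhin}).} The slopes of $A$ are $0,\tfrac12,\dots,\tfrac12,1$.
\item \textnormal{(Lenstra--Zarhin \cite{LZ}).} The slope $\tfrac12$ has multiplicity $2$, and the remaining slopes lie in $\ZZ_{(2)}$.
\item The slope $\tfrac12$ has multiplicity $2n>0$, the remaining slopes lie in $\ZZ_{(2)}$, the integers $n$ and $g$ are not both even, and $G^+$ is $n$-transitive or $(g-n)$-transitive.
\item The integer $g$ is odd, and for some $e\geq2$ the group $G^+$ is $e$-transitive and some slope has multiplicity $e$.
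\end{enumerate}
Then every Tate class on $A$ is a linear combination of intersections of divisors on $A_{\Fqbar}$, and the Tate conjecture holds for $A$. Moreover $A$ has no exceptional classes, except possibly in case \textnormal{(i)} when $g\geq5$ and a power of $\pi_A$ has degree $2$ over $\QQ$.
\end{theorem}

\begin{remark}
This statement differs from \cite[Theorem~1.2]{AFV} in two respects.
\begin{enumerate}[label=(\arabic*)]
\item The final exception is not mentioned there. It does occur: divisors over an extension of $\Fq$ may be needed (Section~\ref{sec:fivefold}).
\item Condition (v) of \cite{AFV} has $e=d\varepsilon$ with $d\geq 1$ and $\varepsilon\geq1$ odd. It also requires the slopes outside two complementary segments of length $e$ to lie in $\ZZ_{(\varepsilon)}$, which we do not need. Thus (v) covers all their parameters other than $d=\varepsilon=1$. In that case $\ZZ_{(\varepsilon)}$ has no standard meaning, and if the requirement is read as vacuous then the conclusion is false (Section~\ref{sec:prank}).
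\end{enumerate}
\end{remark}

\subsection{Comparison with earlier proofs}
The proof of the criterion in \cite[Section~5]{AFV} changes the ground field, lifts $A$ up to isogeny to a complex CM abelian variety, and applies Tate's theorem on divisors. It is well known that no lift is needed to describe Tate classes by monomials in eigenvectors. This description goes back to Pohlmann \cite{Pohlmann} for Hodge classes, underlies \cite{Tankeev,Zarhin,LZ}, and appears in motivic form in \cite[Section~6]{Ancona}, \cite[Section~2]{Agugliaro}, and \cite[Section~4]{Broe}. We use it too, and claim no novelty for it. In these works the divisor classes come from Tate's theorem. We instead write down $g$ divisors, and a Vandermonde determinant shows that they suffice (Lemma~\ref{lem:divisors}). This is a concrete form of the classical link between divisors and Rosati-symmetric endomorphisms \cite[Sections~20--21]{Mumford}.

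The largest saving is in Theorem~\ref{thm:main}(v). The proof in \cite{AFV} invokes a theorem of Dupuy--Kedlaya--Zureick-Brown \cite{DKZB}, splits a central extension, and then studies congruences modulo $\varepsilon$ in two cases. Another route passes through \cite[Theorems~3.14 and~3.21]{DKZB}, which are the closest earlier results to our Lemma~\ref{lem:two}. Their proofs use a decomposition governed by a binary code, character theory, a $2$-adic lattice of invariants, and the eigenvalue multiplicities of a matrix of signs. We replace all of this by the identity \eqref{eq:triangle}. The idea behind the identity comes from equiangular lines: it expresses the known fact that a nontrivial regular two-graph has an even number of vertices (see \cite{Taylor}).

For (i) we use the familiar element of order $g$ (see \cite{Tankeev} and \cite[Corollary~3.6]{DKZB}), but we need no classification of angle ranks. For (ii)--(iv) we use the parity argument of \cite{LZ,AFV}, with its cases merged into a single exchange of two elements.

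A proof of the Hodge conjecture for CM abelian varieties was recently announced in \cite{OpenAI}. By a theorem of Milne it implies Conjecture~\ref{conj:tate} for every $A$; see \cite{Milne26}. That result does not decide whether divisors generate the Tate classes, and we do not use it.

\subsection{Outline of the paper}
Section~\ref{sec:vectors} attaches a vector to each Frobenius eigenvalue. In Section~\ref{sec:criterion} we state the criterion and deduce Theorem~\ref{thm:main}. The criterion is proved in Section~\ref{sec:proof}. Section~\ref{sec:examples}, on which the proofs do not depend, contains the examples.

\subsection{Notation and conventions}
Let $P_A\in\ZZ[T]$ be the characteristic polynomial of $\pi_A$. By Weil's theorem its roots have complex absolute value $\sqrt q$, and $P_A(0)=q^g$. We use this and the basic properties of $\ell$-adic cohomology freely; see \cite[Sections~15 and~19]{MilneAV}.

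\begin{defn}
We say that $A$ satisfies \emph{Assumption $(\star)$} if $P_A$ is irreducible over $\QQ$.
\end{defn}

Under this assumption let $L$ be the splitting field of $P_A$, let $G=\Gal(L/\QQ)$, and let $\cR\subseteq L$ be the set of $2g$ roots. No root is real, since otherwise $P_A=T^2-q$, which has negative constant term. So $\cR$ is a union of $g$ \emph{pairs} $\{\pi,\bar\pi\}$, where $\bar\pi=q/\pi$, and $G^+$ is the image of $G$ in the symmetric group on the pairs. Fix a valuation $v$ of $L$ above $p$ with $v(q)=1$. The \emph{slopes} of $A$ are the numbers $v(\pi)$ for $\pi\in\cR$.

We quote three facts from Tate \cite[Theorems~2 and~4]{Tate66}.
\begin{enumerate}[label=(T\arabic*)]
\item Assumption $(\star)$ holds if and only if $A$ is simple and $\End^0(A)$ is commutative.
\item If the $m$-th powers of the roots of $P_A$ all coincide for some $m\geq1$, then $A_{\Fqbar}$ is isogenous to a power of an elliptic curve.
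\item On an abelian variety over a finite field, divisors span the Tate classes of codimension $1$.
\end{enumerate}
The first only translates the hypotheses of \cite{AFV} into Assumption $(\star)$. The other two are needed only for the degenerate cases of Theorem~\ref{thm:main}, in which the ratio of two distinct roots is a root of unity.

\section{The Galois action on slope vectors}
\label{sec:vectors}
From now on $A$ satisfies Assumption $(\star)$.

\begin{defn}
The \emph{slope vector} of $\pi\in\cR$ is
\[
u_\pi=\bigl(v(\sigma^{-1}\pi)-\tfrac12\bigr)_{\sigma\in G}\in\QQ^G .
\]
\end{defn}

The group $G$ acts on $\QQ^G$ by left translation, preserving the standard inner product, and
\[
\sigma u_\pi=u_{\sigma\pi},\qquad u_{\bar\pi}=-u_\pi .
\]
The slope vectors depend only on the $G$-set $\cR$ and the function $v$ on it. These data form the \emph{weighted permutation representation} $\rho$ of \cite{AFV}. As in \cite[Definition~3.1]{AFV}, we call $\rho$ \emph{geometrically simple} if the $2g$ slope vectors are distinct.

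For a list $S$ of $2s$ roots, put $\zeta_S=q^{-s}\prod_{\pi\in S}\pi$. The next lemma is standard; compare \cite[Proposition~3.1]{DKZB}.

\begin{lemma}
\label{lem:kronecker}
The number $\zeta_S$ is a root of unity if and only if $\sum_{\pi\in S}u_\pi=0$. In particular, $\pi/\pi'$ is a root of unity if and only if $u_\pi=u_{\pi'}$.
\end{lemma}

\begin{proof}
The $\sigma$-coordinate of the sum is $v(\sigma^{-1}\zeta_S)$. So the sum vanishes exactly when $\zeta_S$ is a unit at all primes above $p$. It is a unit at all other primes, because each root divides $q$, and all its complex absolute values equal $1$. The first claim now follows from Kronecker's theorem that an algebraic integer whose conjugates all have absolute value $1$ is a root of unity. For the second, take $S=(\pi,\bar\pi')$.
\end{proof}

\section{A criterion for exceptional classes}
\label{sec:criterion}

\begin{defn}
An \emph{exceptional set} is a nonempty subset $S\subseteq\cR$ of even cardinality such that $S\cap\bar S=\emptyset$ and
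\begin{equation}
\label{eq:relation}
\sum_{\pi\in S}u_\pi=0 .
\end{equation}
\end{defn}

Index the pairs as $\{\pi_i,\bar\pi_i\}$ and write $S=\{\pi_i:i\in T^+\}\cup\{\bar\pi_j:j\in T^-\}$. Then this is precisely the condition on $(T^+,T^-)$ in \cite[Definition~4.1]{AFV}. So $\rho$ is \emph{exceptional} in their sense if and only if it is geometrically simple and an exceptional set exists.

Fix an ample divisor $\Theta$ on $A$, defined over $\Fq$. For $0\leq j<g$ let $\Theta_j$ be its pullback by the isogeny $(1+\pi_A)^j$.

\begin{theorem}
\label{thm:criterion}
Let $A/\Fq$ satisfy Assumption $(\star)$, let $m\geq1$, and let $1\leq r\leq g$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If there is no exceptional set, then intersections of $\Theta_0,\dots,\Theta_{g-1}$ span the Tate classes of codimension $r$ on $A_{\Fqm}$. In particular the Tate conjecture holds for $A$.
\item Suppose that $m=1$ or that $\rho$ is geometrically simple. Then $A_{\Fqm}$ has an exceptional class of codimension $r$ if and only if there is an exceptional set $S$ with
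\[
|S|\leq 2r\leq 2g-|S|\qquad\text{and}\qquad \zeta_S^m=1 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Part (i) contains the first half of \cite[Theorem~4.4]{AFV}. Part (ii) gives the converse half: for an exceptional set we have $|S|\leq g$ and $\zeta_S$ is a root of unity, so an exceptional $\rho$ yields exceptional classes over a finite extension. In \cite{AFV} these classes are said to exist over $\Fq$ itself, whenever $2r\geq|S|$. Section~\ref{sec:fourfold} shows that both the extension and the upper bound on $r$ are necessary.
\end{remark}

The following supplement handles the degenerate case of Theorem~\ref{thm:main}. It is proved together with Theorem~\ref{thm:criterion} in Section~\ref{sec:proof}.

\begin{proposition}
\label{prop:line}
Suppose that every slope vector equals $u$ or $-u$, where $u\neq0$. Then every Tate class on $A$ is a linear combination of intersections of divisors on $A_{\Fqbar}$, and the Tate conjecture holds for $A$.
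\end{proposition}

\subsection{Applications of the criterion}
We treat the hypotheses of Theorem~\ref{thm:main} in three lemmas. Note that an exceptional set $S$ meets exactly $|S|$ pairs. So if $g$ is odd, it meets some pair and misses another.

\begin{lemma}
\label{lem:prime}
If $g$ is an odd prime and an exceptional set exists, then all slope vectors agree up to sign.
\end{lemma}

\begin{proof}
Since $G$ is transitive on $\cR$, it contains an element $\sigma$ of order $g$. An element fixing every pair has order at most $2$, so $\sigma$ permutes the pairs cyclically. Fix a root $\pi$. Then \eqref{eq:relation} reads $f(\sigma)u_\pi=0$, where $f=\sum_{k=0}^{g-1}c_kT^k$ and some but not all of the $c_k\in\{0,\pm1\}$ vanish. Hence $f$ is not divisible by the irreducible polynomial $1+T+\dots+T^{g-1}$, and so $\gcd(f,T^g-1)$ divides $T-1$. Therefore $\sigma u_\pi=u_\pi$.
\end{proof}

\begin{lemma}
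\label{lem:parity}
Let $0<n<g$, with $n$ and $g$ not both even. Suppose that the slope $\tfrac12$ has multiplicity $2n$, that the remaining slopes lie in $\ZZ_{(2)}$, and that $G^+$ is transitive on sets of $n$ pairs. Then there is no exceptional set.
\end{lemma}

\begin{proof}
Suppose that $S$ is exceptional. Let $M$ be the set of pairs meeting $S$, and let $N$ be the set of pairs of slope $\frac12$. For $\sigma\in G$, the sum $\sum_{\pi\in S}v(\sigma^{-1}\pi)=|S|/2$ is an integer. Exactly $|M\cap\sigma N|$ of its terms equal $\frac12$, and the others lie in $\ZZ_{(2)}$. Hence $M$ meets every set of $n$ pairs in an even number of elements.

If there were pairs $i\in M$ and $j\notin M$, we could take a set of $n$ pairs containing $i$ but not $j$, and change this parity by exchanging $i$ for $j$. So $M$ consists of all the pairs. But then $g=|S|$ and $n=|M\cap N|$ are both even.
\end{proof}

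\begin{lemma}
\label{lem:two}
Suppose that $g\geq3$ is odd and that $G^+$ is transitive on sets of two pairs. If an exceptional set exists, then all slope vectors agree up to sign.
\end{lemma}

\begin{proof}
Choose one root from each pair, let $u_1,\dots,u_g$ be their slope vectors, and put $b_{ij}=\langle u_i,u_j\rangle$. Each $\sigma\in G$ is an isometry with $\sigma u_i=\pm u_{\sigma(i)}$. So $b_{ii}=a$ is independent of $i$, and $|b_{ij}|$ is the same for all $i\neq j$.

We claim that the roots can be chosen so that the $b_{ij}$ with $i\neq j$ have a common value $b$. This is clear if they vanish. Otherwise the numbers $s_i=\prod_{k=1}^g b_{ik}$ are nonzero, and
\begin{equation}
\label{eq:triangle}
\prod_{k=1}^g\bigl(b_{ij}b_{jk}b_{ki}\bigr)=b_{ij}^{\,g}\,s_is_j .
\end{equation}
A product $b_{ij}b_{jk}b_{ki}$ does not change when any of the vectors is negated. So the left side is the same for $\{i,j\}$ and $\{\sigma(i),\sigma(j)\}$, and hence for all $i\neq j$. As $g$ is odd, the numbers $b_{ij}s_is_j$ with $i\neq j$ all have the same sign. Replacing $u_i$ by $-u_i$ for every $i$ with $s_i<0$ proves the claim.

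Now write \eqref{eq:relation} as $\sum_k c_ku_k=0$, and choose $i,j$ with $c_i\neq0$ and $c_j=0$. Taking the inner product with $u_i-u_j$ gives $c_i(a-b)=0$. Thus $\|u_k-u_l\|^2=2(a-b)=0$ for all $k\neq l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assumption $(\star)$ holds by (T1). There is nothing to prove unless $A$ has an exceptional class. In that case Theorem~\ref{thm:criterion}(ii) gives an exceptional set $S$ with $\zeta_S=1$. Since $\pi\pi'=q$ forces $\pi'=\bar\pi$, we have $g\geq|S|\geq4$. The slopes are not all $\frac12$, for then all slope vectors would vanish, and Lemma~\ref{lem:kronecker} and (T2) would contradict geometric simplicity. So Lemma~\ref{lem:parity} excludes (iv), along with its special cases (ii) and (iii), in which $n=g-1$ and $n=1$.

In cases (i) and (v), the integer $g\geq5$ is odd. By Lemmas~\ref{lem:prime} and~\ref{lem:two}, the slope vectors are $\pm u$ for some $u\neq0$. Hence there are two slopes, each of multiplicity $g$. By Lemma~\ref{lem:kronecker}, some power $\pi^m$ has exactly two conjugates. So $L$ is generated by radicals over a quadratic field, and $G$ is solvable. In case (v) we would have $e=g$ and $G^+=S_g$, which is not solvable. We are therefore in the exception allowed in case (i), and Proposition~\ref{prop:line} applies.
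\end{proof}

\section{The proof of Theorem~\ref{thm:criterion}}
\label{sec:proof}
Equality of two subspaces can be tested after extending scalars. So we take cohomology with coefficients in $\overline{\QQ}_\ell$, fix an embedding $L\subseteq\overline{\QQ}_\ell$, and trivialize the Tate twists. The cohomology ring is the exterior algebra on $H^1$. On $H^1$, pullback is additive in the endomorphism, and $\pi_A^*$ has characteristic polynomial $P_A$.

Choose an eigenvector $x_\pi\in H^1$ for each $\pi\in\cR$. For $I\subseteq\cR$ let $x_I$ be the product of the $x_\pi$ with $\pi\in I$, in some order. The $x_I$ form a basis of the cohomology, and $\pi_A^*x_I=q^r\zeta_Ix_I$ when $|I|=2r$. The Tate classes of codimension $r$ on $A_{\Fqm}$ form the $q^{mr}$-eigenspace of $(\pi_A^*)^m$ on $H^{2r}$. They therefore have the basis
\begin{equation}
\label{eq:basis}
\{\,x_I : |I|=2r,\ \zeta_I^m=1\,\}.
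\end{equation}
Index the pairs as $\{\pi_i,\bar\pi_i\}$, and put $y_i=x_{\pi_i}\wedge x_{\bar\pi_i}$.

\begin{lemma}
\label{lem:divisors}
The classes of $\Theta_0,\dots,\Theta_{g-1}$ have the same span as $y_1,\dots,y_g$. Consequently the algebra they generate is the span of the $x_I$ with $I=\bar I$.
\end{lemma}

\begin{proof}
The class of $\Theta$ is a Tate class on $A$, so by \eqref{eq:basis} it equals $\sum_i c_iy_i$ for some scalars $c_i$. Its $g$-th power $g!\prod_i c_iy_i$ is nonzero because $\Theta$ is ample. Hence no $c_i$ vanishes. The endomorphism $1+\pi_A$ multiplies $y_i$ by
\[
t_i=(1+\pi_i)(1+\bar\pi_i)=1+q+\pi_i+\bar\pi_i .
\]
The $t_i$ are distinct, since a pair is determined by its sum and its product $q$. The class of $\Theta_j$ is $\sum_i t_i^{\,j}c_iy_i$, and the Vandermonde matrix $(t_i^{\,j})$ is invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
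Let $x_I$ belong to \eqref{eq:basis}, and let $S=I\setminus\bar I$ be the set obtained by deleting all complete pairs from $I$. Then $|S|$ is even, $S\cap\bar S=\emptyset$, and $\zeta_S=\zeta_I$. By Lemma~\ref{lem:kronecker}, either $I=\bar I$ or $S$ is exceptional. With Lemma~\ref{lem:divisors} this proves (i).

Under the hypothesis of (ii), the equation $(\pi\pi')^m=q^m$ forces $\pi'=\bar\pi$. This is clear if $m=1$, and follows from Lemma~\ref{lem:kronecker} if the slope vectors are distinct. So every divisor on $A_{\Fqm}$ has its class in the span of the $y_i$. By Lemma~\ref{lem:divisors}, an exceptional class exists if and only if \eqref{eq:basis} contains some $x_I$ with $I\neq\bar I$. Such sets $I$ are exactly those obtained from an exceptional set $S$ with $\zeta_S^m=1$ by adding $r-|S|/2$ of the $g-|S|$ pairs which miss $S$. This can be done if and only if $|S|\leq2r\leq2g-|S|$.
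\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:line}]
Let $m$ be the number of roots of unity in $L$. If $\zeta_I=1$, then $\sum_{\pi\in I}u_\pi=0$, so $I$ can be partitioned into two-element sets $J$ with slope vectors $u$ and $-u$. By Lemma~\ref{lem:kronecker} each $\zeta_J^m=1$. By (T3), each $x_J$ is then a combination of divisor classes on $A_{\Fqm}$. As $x_I=\pm\prod_J x_J$, the first claim follows. Finally, if a Tate class $x$ on $A$ is the class of a $\QQ_\ell$-cycle $Z$ on $A_{\Fqm}$, then $mx$ is the class of the sum of the $m$ conjugates of $Z$, which is defined over $\Fq$.
\end{proof}

\section{Three examples}
\label{sec:examples}
We now show that the corrections made to the statements of \cite{AFV} are necessary. The last two examples use the Honda--Tate theorem \cite{Tate71} in the following form. Let $P$ be the minimal polynomial of a nonreal algebraic integer whose conjugates all have absolute value $\sqrt q$. If the slopes of each irreducible factor of $P$ over $\QQ_p$ have integral sum, then $P=P_A$ for some $A/\Fq$.

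\subsection{Exceptional classes which require a field extension}
\label{sec:fourfold}
The isogeny class \texttt{4.2.ad\_c\_g\_ap} over $\FF_2$ has
\[
P_A=T^8-3T^7+2T^6+6T^5-15T^4+12T^3+8T^2-24T+16 .
\]
According to \cite[Appendix~A]{AFV}, it is geometrically simple, satisfies Assumption $(\star)$, and has angle rank $3$. The last statement means that the slope vectors span a space of dimension $3$. If $\omega$ is a primitive cube root of unity, then $P_A=Q\bar Q$, where
\[
Q=T^4+(\omega-1)T^3+\omega^2T^2+2(1-\omega)T+4\omega .
\]
The roots of $Q$ form an exceptional set $S$ with $\zeta_S=\omega$. Their four slope vectors satisfy only one linear relation up to scaling. So $S$ and $\bar S$ are the only exceptional sets, and $\rho$ is geometrically simple and exceptional. By Theorem~\ref{thm:criterion}(ii), there are no exceptional classes over $\FF_2$, and over $\FF_8$ they occur in codimension $2$ only. In particular the existence of exceptional classes is not invariant under base change, contrary to \cite[Lemma~5.1(ii)]{AFV}.

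\subsection{Divisors which require a field extension}
\label{sec:fivefold}
Let $q=2$ and $P=T^{10}+2T^5+32$. The roots of $P$ are the fifth roots of $-1\pm\sqrt{-31}$, and have absolute value $\sqrt2$. The slopes are $\frac15$ and $\frac45$, so $P$ is a product of two irreducible quintics over $\QQ_2$. Having no real root, $P$ is irreducible over $\QQ$. Thus $P=P_A$ for a fivefold $A/\FF_2$. It is geometrically simple, because the Newton polygon of any abelian subvariety of $A_{\overline{\FF}_2}$ is symmetric with integral vertices.

Let $\pi$ be a root and $\xi$ a primitive fifth root of unity. Then $S=\{\xi\pi,\xi^4\pi,\xi^2\bar\pi,\xi^3\bar\pi\}$ is an exceptional set with $\zeta_S=1$. So $A$ has exceptional classes although its dimension is prime. Since $u_{\xi\pi}=u_\pi$, this also shows that $A$ can be geometrically simple when $\rho$ is not, contrary to \cite[Lemma~3.2]{AFV}.

\subsection{A slope of multiplicity one}
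\label{sec:prank}
We show that $e=1$ cannot be allowed in Theorem~\ref{thm:main}(v). Let $E$ be an imaginary quadratic field in which $p$ splits. Let $F$ and $F'$ be totally real fields of degrees $3$ and $5$ in which $p$ has local degrees $(1,2)$ and $(1,4)$. The compositum $K=EFF'$ is a CM field of degree $30$. Label its embeddings in $\overline{\QQ}_p$ by triples $(\pm,i,j)$, where $i=1$ and $j=1$ denote the embeddings of $F$ and $F'$ in $\QQ_p$. Put
\[
(a_i)=(0,\tfrac12,\tfrac12),\qquad (b_j)=(0,\tfrac14,\tfrac14,\tfrac14,\tfrac14),\qquad
w(+,i,j)=a_i+b_j=1-w(-,i,j).
\]
The function $w$ is constant on each orbit of $\Gal(\overline{\QQ}_p/\QQ_p)$. Its sum over the orbit is an integer, because the size of the orbit is divisible by $2$ if $i\neq1$ and by $4$ if $j\neq1$.

We apply the usual construction of Weil numbers (compare \cite[Section~6]{AFV}). Let $\mathfrak a$ be the ideal of $K$ supported above $p$ with valuations $4w$, normalized so that $p$ has valuation $1$. Write $\mathfrak a^h=(\alpha)$ with $h\geq1$, and put $q=p^{8h}$ and $\pi=p^{4h}\alpha/\bar\alpha$. Then $\pi$ is integral, $\pi\bar\pi=q$, and $\pi$ has slopes $w$. The slope $0$ occurs exactly once, so every power of $\pi$ generates $K$. We obtain an abelian variety of dimension $15$ which satisfies Assumption $(\star)$ over every finite extension, and so is geometrically simple.

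The group $G$ acts on the three labels separately. Hence $w$ has sum $2$ on every translate of
\[
S=\{(+,1,1),\ (+,2,2),\ (-,1,2),\ (-,2,1)\},
\]
and $S$ is an exceptional set. By Theorem~\ref{thm:criterion}(ii), a finite base change of this variety has exceptional classes. It has odd dimension, and its slopes $0$ and $1$ have multiplicity one.

\end{document}
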